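\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\off}{\operatorname{Off}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Optimal Rate for Covariance Estimation\\ with Missing Observations and Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdalla proved that a covariance matrix can be estimated at the optimal dimension-free rate when each coordinate is observed with an unknown probability $p$ and the distribution satisfies only an $L_4-L_2$ moment equivalence. We give a short, elementary proof of this theorem. Our estimator is the quadratic form closest to the directional median-of-means in $L_q$ of the Gaussian measure, and Fubini's theorem reduces its analysis to a single fixed direction. The estimator does not use the moment equivalence constant, and the bound holds for every sample size.
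\end{abstract}

\section{Introduction}

For Gaussian data, the error of the sample covariance matrix in the operator norm is governed by the effective rank
\[
\mathbf r(\Sigma):=\frac{\tr(\Sigma)}{\|\Sigma\|}
\]
of the covariance $\Sigma$, whatever the ambient dimension \cite{KL}. Robust estimators reach the same accuracy under a fourth moment condition \cite{AZ,OR}. Abdalla \cite{Abd} extended this to the model of Lounici \cite{Lou}, in which coordinates are erased at random, and obtained the optimal dependence on the observation probability.

The purpose of this note is to prove Abdalla's theorem by a simpler argument, with the following features.
\begin{itemize}
\item \textbf{One direction at a time:} We only bound the moments of a scalar median-of-means. There is no variational principle, truncation or empirical process.
\item \textbf{One tuning parameter:} The number of blocks is chosen by a stopping rule, which replaces the preliminary estimators of the trace and of the operator norm.
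\item \textbf{Elementary tools:} The only concentration result that we quote is Hoeffding's inequality.
\end{itemize}

We first fix the model. Let $X$ be a centred random vector in $\R^d$ with covariance $\Sigma\ne0$. It satisfies the $L_4-L_2$ \emph{moment equivalence} with constant $\kappa\ge1$ if
\begin{equation}\label{eq:moment}
(\E\langle X,x\rangle^4)^{1/4}\le\kappa\,(\E\langle X,x\rangle^2)^{1/2}\qquad\text{for all }x\in\R^d.
\end{equation}
We observe independent copies of the entrywise product $Y=X\odot b$, where $b$ is independent of $X$ and has i.i.d.\ Bernoulli entries with mean $p\in(0,1]$.

As in \cite[Section 3.1]{Abd}, an erased entry can be told apart from an observed zero. This is automatic when the coordinates of $X$ have no atom at zero. In general the convention is needed for identifiability: otherwise a random sign observed with $p=1/2$ could not be distinguished from a fully observed variable of variance $1/2$.

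\begin{theorem}[Main result; {\cite[Theorem 1]{Abd}}]\label{thm:main}
For every $N\ge1$ and $\delta\in(0,1)$ there is an estimator $\widehat\Sigma$, depending only on $\delta$ and on the sample $Y_1,\dots,Y_N$, with the following property. For every $p\in(0,1]$ and every $X$ satisfying \eqref{eq:moment}, with probability at least $1-\delta$,
\[
\|\widehat\Sigma-\Sigma\|\le\frac{C\kappa^2}{p}\,\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}},
\]
where $C$ is an absolute constant.
\end{theorem}

\paragraph{Literature Review:}
Lounici \cite{Lou} analysed the debiased sample covariance for sub-Gaussian data and proved a minimax lower bound of order $p^{-1}\|\Sigma\|\sqrt{\mathbf r(\Sigma)/N}$. Later sub-Gaussian upper bounds appear in \cite{KZ,LP}.

For heavy tails and $p=1$, the median-of-means estimator of Mendelson and Zhivotovskiy \cite{MZ} is optimal up to a logarithm of the effective rank. The bounds without this logarithm in \cite{CG,AZ,OR} rest on the PAC-Bayesian variational principle. So does the recent treatment by Oliveira, Rico and Thompson \cite{ORT}, which streamlines \cite{OR} and extends it to tensors. For $p<1$, the only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It applies the variational principle to truncated diagonal and off-diagonal parts, and then repeats the analysis to estimate $\|\Sigma\|$.

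Several of our ingredients are known. Bounding a norm through high moments in a Gaussian direction is a classical device; see for instance \cite{ALLOPT}. The use closest to ours is by Bahmani \cite{Bah}, who combines Gaussian quadratic forms with Tonelli's theorem, in place of the variational principle, to bound sums of random matrices with sub-exponential marginals. The moment bound for the median is due to Larsen, Pagh and T\v{e}tek \cite{LPT}. Aden-Ali et al.\ \cite{ACHLZ} apply it coordinatewise to mean estimation in $\ell_p$ norms, and match the number of blocks to the exponent as we do. Minasyan and Zhivotovskiy \cite{MiZ} fit a covariance matrix to directional medians for contaminated Gaussian data, using a supremum of locally smoothed losses and a PAC-Bayesian analysis.

What we add is to use a single Gaussian $L_q$ norm as the loss defining the estimator, together with the tuning rule that this choice makes possible.

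\paragraph{Proposed Estimator:}
Given $n$ observations and a guess $s>0$ for $p$, form the matrices
\begin{equation}\label{eq:A}
A_i:=s^{-1}\diag(Y_i\otimes Y_i)+s^{-2}\off(Y_i\otimes Y_i).
\end{equation}
They have mean $\Sigma$ when $s=p$; this is the correction used in \cite{Lou}. For an integer $2\le q\le n/2$, fix disjoint blocks $I_1,\dots,I_{2q-1}\subset\{1,\dots,n\}$, each of size $m=\lfloor n/(2q)\rfloor\ge n/(4q)$. With $\gamma$ the standard Gaussian measure on $\R^d$, define
\begin{equation}\label{eq:est}
M_q(x):=\operatorname*{median}_{1\le k\le 2q-1}\ \frac1m\sum_{i\in I_k}x^TA_ix,
\qquad
S_q:=\argmin_{S=S^T}\int|M_q(x)-x^TSx|^q\,d\gamma(x).
\end{equation}
The function $M_q$ has at most quadratic growth, so it lies in the strictly convex space $L_q(\gamma)$. Its best approximation from the finite-dimensional subspace of quadratic forms exists, is unique, and depends continuously on $M_q$. Hence $S_q$ is well defined and measurable. As in \cite{Abd}, no computational efficiency is claimed.

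The right value of $q$ is of order $\mathbf r(\Sigma)+\log(1/\delta)$. To find it, we start near $\log(1/\delta)$ and increase $q$ until $\tr(S_q)\le q\|S_q\|$.

\paragraph{Organization.}
Section~\ref{sec:oracle} bounds the error of $S_q$ for fixed $s$ and $q$. Section~\ref{sec:main} chooses both from the data and proves Theorem~\ref{thm:main}.

\paragraph{Notation.}
We write $Y\otimes Y=YY^T$. The diagonal and off-diagonal parts of a matrix $B$ are $\diag(B)$ and $\off(B)$, and $\|B\|$ is its operator norm. The symbol $\|f\|_q$ always denotes the norm in $L_q(\gamma)$. For symmetric $B$, set
\[
Q_B(x):=x^TBx,\qquad [B]_q:=|\tr(B)|+q\|B\|.
\]
We abbreviate $r:=\mathbf r(\Sigma)\ge1$ and $W:=\Sigma+\diag(\Sigma)$. The matrix $W$ is positive semidefinite, and
\[
[\Sigma]_q=(r+q)\|\Sigma\|,\qquad \|W\|\le2\|\Sigma\|,\qquad [W]_q\le2[\Sigma]_q.
\]
Finally, with no attempt to optimize the constant, put
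\[
\varepsilon_q:=\frac{K\kappa^2}{p}\sqrt{\frac qn},\qquad K:=2\cdot10^4.
\]

\section{Oracle Estimator}\label{sec:oracle}

Throughout this section $q$ is an integer with $2\le q\le n/2$, and $s>0$ is a deterministic number such that
\begin{equation}\label{eq:s}
|s-p|\le\min\{s/2,\sqrt{q/n}\}.
\end{equation}

\begin{proposition}\label{prop:oracle}
Let $v$ be a fixed unit vector. Each of the following holds with probability at least $1-e^{-q}$:
\begin{align}
[S_q-\Sigma]_q&\le\varepsilon_q[\Sigma]_q,\label{eq:oracle}\\
|M_q(v)-v^T\Sigma v|&\le\varepsilon_q\|\Sigma\|.\label{eq:onedir}
\end{align}
\end{proposition}

For $q\ge r$, inequality \eqref{eq:oracle} gives $\|S_q-\Sigma\|\le2\varepsilon_q\|\Sigma\|$, which is the rate we want. The proof uses three short lemmas, proved at the end of the section. The first says that the Gaussian $L_q$ norm of a quadratic form sees its operator norm magnified by a factor $q$.

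\begin{lemma}\label{lem:gauss}
Every symmetric matrix $B$ satisfies $[B]_q\le12\|Q_B\|_q$. If $B$ is positive semidefinite, then also $\|Q_B\|_q\le2[B]_q$.
\end{lemma}

The second is the moment bound for the median-of-means \cite{LPT,ACHLZ}.

\begin{lemma}\label{lem:median}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $\mu$ and variance at most $\sigma^2$. The median $M$ of their averages over $I_1,\dots,I_{2q-1}$ satisfies
$(\E|M-\mu|^q)^{1/q}\le8\sigma\sqrt{q/n}$.
\end{lemma}

The third accounts for the missing entries.

\begin{lemma}\label{lem:missing}
For every $x\in\R^d$, the variable $Z=x^TA_1x$ satisfies
\[
|\E Z-Q_\Sigma(x)|\le\frac4p\sqrt{\frac qn}\,Q_W(x),
\qquad
(\E Z^2)^{1/2}\le\frac{7\kappa^2}{p}\,Q_W(x).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Let $\eta:=60\kappa^2p^{-1}\sqrt{q/n}$. By Lemmas~\ref{lem:median} and~\ref{lem:missing}, for every fixed $x$,
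\begin{equation}\label{eq:pointwise}
\E|M_q(x)-Q_\Sigma(x)|^q\le\eta^q\,Q_W(x)^q.
\end{equation}
Integrate this with respect to $\gamma$. Fubini's theorem and Lemma~\ref{lem:gauss} give
\[
\E\|M_q-Q_\Sigma\|_q^q\le\eta^q\|Q_W\|_q^q\le(4\eta[\Sigma]_q)^q.
\]
By definition, $Q_{S_q}$ is at least as close to $M_q$ as $Q_\Sigma$ is. Hence, by Lemma~\ref{lem:gauss} again,
\[
[S_q-\Sigma]_q\le12\|Q_{S_q}-Q_\Sigma\|_q\le24\|M_q-Q_\Sigma\|_q.
\]
By Markov's inequality, the right-hand side is at most $96e\eta[\Sigma]_q\le\varepsilon_q[\Sigma]_q$ with probability at least $1-e^{-q}$. This proves \eqref{eq:oracle}. Markov's inequality applied to \eqref{eq:pointwise} at $x=v$ proves \eqref{eq:onedir}, since $Q_W(v)\le2\|\Sigma\|$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $g\sim\gamma$ and $Q:=Q_B(g)$. By rotation invariance we may assume that $Q=\sum_j\lambda_jg_j^2$ with $|\lambda_1|=\|B\|$. First, $|\tr(B)|=|\E Q|\le\|Q\|_q$. Next, $\E[Q-\tr(B)\mid g_1]=\lambda_1(g_1^2-1)$, so Jensen's inequality gives
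\[
\|B\|\,\|g_1^2-1\|_q\le\|Q-\tr(B)\|_q\le2\|Q\|_q.
\]
Since $\|g_1^2-1\|_q\ge\|g_1^2-1\|_2\ge1$, the triangle inequality shows that
\[
2\|g_1^2-1\|_q\ge\|g_1^2\|_q=((2q-1)!!)^{1/q}\ge(q!)^{1/q}\ge q/e.
\]
Therefore $[B]_q\le(1+4e)\|Q\|_q\le12\|Q\|_q$.

If $B$ is positive semidefinite, then $\langle Bg,Bg\rangle\le\|B\|Q$. For $2\le k\le q$, Gaussian integration by parts yields
\[
\E Q^k=\E\langle g,Q^{k-1}Bg\rangle
=\tr(B)\,\E Q^{k-1}+2(k-1)\,\E\big[Q^{k-2}\langle Bg,Bg\rangle\big]
\le2[B]_q\,\E Q^{k-1}.
\]
As $\E Q=\tr(B)\le2[B]_q$, induction gives $\E Q^q\le(2[B]_q)^q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
Let $\Delta_k$ be the distance from the $k$th block average to $\mu$. These variables are independent, and $\E\Delta_k\le\sigma/\sqrt m\le2\sigma\sqrt{q/n}$. At least $q$ of them are greater than or equal to $|M-\mu|$. Consequently
\[
\E|M-\mu|^q\le\sum_{\substack{J\subset\{1,\dots,2q-1\}\\|J|=q}}\E\prod_{k\in J}\Delta_k
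\le4^q\big(2\sigma\sqrt{q/n}\big)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:missing}]
Put $t:=p/s$. By \eqref{eq:s}, we have $t\le3/2$ and $|t-1|=t|s-p|/p\le\frac{3}{2p}\sqrt{q/n}$. The first claim follows from
\[
\E A_1-\Sigma=t\diag(\Sigma)+t^2\off(\Sigma)-\Sigma=(t-1)\big((t+1)\Sigma-t\diag(\Sigma)\big).
\]

For the second, write $Y_1=X\odot b$ and set
\[
a_j:=x_j\langle X,e_j\rangle,\qquad L:=\sum_ja_j,\qquad V:=\sum_ja_j^2,\qquad H:=L^2+V.
\]
Since $H$ is a sum of squares of marginals of $X$, Minkowski's inequality and \eqref{eq:moment} give
\[
(\E H^2)^{1/2}\le\kappa^2\,\E H=\kappa^2Q_W(x).
\]
We have $Z=s^{-1}\sum_jb_ja_j^2+s^{-2}U$, where $0\le\sum_jb_ja_j^2\le H$ and $U:=\sum_{j\ne k}b_jb_ka_ja_k$. In terms of the centred variables $\xi_j:=b_j-p$,
\[
U=p^2(L^2-V)+2p\sum_j\xi_ja_j(L-a_j)+2\sum_{j<k}\xi_j\xi_ka_ja_k.
\]
The variables $1$, $\xi_j$ and $\xi_j\xi_k$ ($j<k$) are orthogonal and independent of $X$, and $\E\xi_j^2\le\min\{p,1/4\}$. Using also $(L-a_j)^2\le2H$, we obtain
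\begin{equation}\label{eq:U}
\E[U^2\mid X]\le p^4H^2+p^2\sum_ja_j^2(L-a_j)^2+2p^2V^2\le5p^2H^2.
\end{equation}
Hence $(\E Z^2)^{1/2}\le p^{-1}(t+\sqrt5\,t^2)(\E H^2)^{1/2}\le7\kappa^2p^{-1}Q_W(x)$.
\end{proof}

\begin{remark}
The second moment bound is the counterpart of \cite[Lemma 3]{Abd}. The proof in the arXiv version of that paper compares signed sums term by term to get $\E U^2\le p^2\E(L^2-V)^2$. That step fails for $a=\pm(2,2,-1)$ and $p<1$. Inequality \eqref{eq:U} recovers the off-diagonal bound of that lemma up to an absolute constant.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $N\le2$, the zero matrix satisfies the required bound. Assume that $N\ge3$, and set
\[
n:=\lfloor N/3\rfloor,\qquad \ell:=\lceil\log(5/\delta)\rceil\ge2,\qquad
q_*:=\max\{\ell,\lceil2r\rceil\},\qquad \varepsilon:=\varepsilon_{q_*}.
\]
The estimator will use only $n$ and $\ell$. Since $n\ge N/5$ and $q_*\le3(r+\log(1/\delta))$, it suffices to prove that
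\begin{equation}\label{eq:goal}
\|\widehat\Sigma-\Sigma\|\le38\,\varepsilon\|\Sigma\|
\end{equation}
with probability at least $1-5e^{-\ell}$. We divide the sample into three parts of size $n$ and discard any remainder.

\subsection{Estimation of $p$}

Let $\widehat p$ be the proportion of observed entries in the first part. It is the average of $n$ independent $[0,1]$-valued variables with mean $p$. Hoeffding's inequality \cite{Hoe} states that $\mathbb P(|\widehat p-p|>u)\le2e^{-2nu^2}$ for all $u>0$. Thus, with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{eq:phat}
|\widehat p-p|\le\sqrt{\ell/(2n)}.
\end{equation}
If moreover $\widehat p\ge\sqrt{2\ell/n}$, then $s=\widehat p$ satisfies \eqref{eq:s} for every $q\ge\ell$.

\subsection{Choice of the Number of Blocks}

Given the matrices $S_q$ for $\ell\le q\le n/2$, let $\widehat q$ be the smallest integer in this range such that
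\begin{equation}\label{eq:stop}
\tr(S_q)\le q\|S_q\|.
\end{equation}
Set $S:=S_{\widehat q}$, or $S:=0$ if there is no such integer. The rule works because \eqref{eq:oracle} controls the trace and the operator norm together, even when $q<r$.

\begin{lemma}\label{lem:stop}
If $\varepsilon\le1/3$ and \eqref{eq:oracle} holds for all $\ell\le q\le n/2$, then $\|S-\Sigma\|\le3\varepsilon\|\Sigma\|$.
\end{lemma}

\begin{proof}
The assumption $\varepsilon\le1/3$ forces $q_*\le n/2$. For $\ell\le q\le q_*$,
\[
\Big|\big(q\|S_q\|-\tr(S_q)\big)-(q-r)\|\Sigma\|\Big|\le[S_q-\Sigma]_q\le\tfrac13(q+r)\|\Sigma\|.
\]
In this range, therefore, \eqref{eq:stop} holds if $q\ge2r$ and fails if $q<r/2$. It follows that $\widehat q$ exists and that $r/2\le\widehat q\le q_*$. Dividing \eqref{eq:oracle} by $\widehat q$ gives
\[
\|S-\Sigma\|\le\varepsilon\,(1+r/\widehat q\,)\|\Sigma\|\le3\varepsilon\|\Sigma\|.\qedhere
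\]
\end{proof}

\subsection{Completion of the Proof of Theorem~\ref{thm:main}}

The matrix $S$ is accurate when $\varepsilon$ is small, and the zero matrix is good enough when $\varepsilon$ is large. Since $\varepsilon$ is unknown, we choose between them by testing one direction on fresh data. The complete estimator is as follows.

\begin{tcolorbox}
\begin{enumerate}
\item Compute $\widehat p$ from the first part. If $\widehat p<\sqrt{2\ell/n}$, return $\widehat\Sigma=0$. Otherwise $\ell\le n/2$; use $s=\widehat p$ in \eqref{eq:A}.
\item From the second part, compute the matrices $S_q$ in \eqref{eq:est}, and select $S$ by the rule \eqref{eq:stop}.
\item Choose, by a fixed measurable rule, a unit vector $v$ with $|v^TSv|=\|S\|$. Let $\tau$ be the value of $M_\ell(v)$ computed from the third part. Return $\widehat\Sigma=S$ if $\|S\|\le2|\tau|$, and $\widehat\Sigma=0$ otherwise.
\end{enumerate}
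\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on a first part for which \eqref{eq:phat} holds. If Step~1 returns zero, then $p\le3\sqrt{\ell/n}$. Hence $\varepsilon\ge1$ and \eqref{eq:goal} holds.

Otherwise Proposition~\ref{prop:oracle} applies with $s=\widehat p$. On the second part, \eqref{eq:oracle} holds for all $\ell\le q\le n/2$, except with probability at most $\sum_{q\ge\ell}e^{-q}\le2e^{-\ell}$. The third part is independent of $v$, so \eqref{eq:onedir} gives
\[
|\tau-v^T\Sigma v|\le\varepsilon_\ell\|\Sigma\|\le\varepsilon\|\Sigma\|,
\]
except with probability at most $e^{-\ell}$. Together with the failure of \eqref{eq:phat}, the exceptional events have probability at most $5e^{-\ell}\le\delta$. Outside them there are two cases.

Suppose that $\varepsilon>1/12$. Step~3 ensures that $\|\widehat\Sigma\|\le2|\tau|\le2(1+\varepsilon)\|\Sigma\|$, and so
\[
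\|\widehat\Sigma-\Sigma\|\le(3+2\varepsilon)\|\Sigma\|\le38\,\varepsilon\|\Sigma\|.
\]

Suppose that $\varepsilon\le1/12$. Lemma~\ref{lem:stop} gives $\|S-\Sigma\|\le3\varepsilon\|\Sigma\|$, and in particular $\|\Sigma\|\le\frac43\|S\|$. Therefore
\[
|\tau|\ge|v^TSv|-4\varepsilon\|\Sigma\|\ge\|S\|-\tfrac49\|S\|\ge\tfrac12\|S\|.
\]
Step~3 then returns $\widehat\Sigma=S$, and \eqref{eq:goal} holds in this case too.
\end{proof}

\end{document}
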